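\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp quantitative stability for a family of trace Sobolev inequalities}
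\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp quantitative stability for the trace Sobolev inequalities of Carlen \& Loss and Maggi \& Neumayer, for all $n\ge2$, all $p\in(1,n)$ and every value $T>0$ of the trace norm. The deficit controls the gradient distance to the extremals with the optimal exponent $\max\{2,p\}$, and the best constant in this estimate is comparable to $\min\{T^p,T^{-2p^*}\}$. This strengthens a recent qualitative theorem of Neumayer. The proof is by mass transportation and uses neither concentration compactness nor spectral analysis.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $p\in(1,n)$ and $H=\{x\in\R^n:x_1>0\}$, and set $p^*=\frac{np}{n-p}$ and $p^\sharp=\frac{(n-1)p}{n-p}$. For $T\geq0$ define
\[
\cA_T=\big\{u\in\dot W^{1,p}(H):\|u\|_{L^{p^*}(H)}=1,\ \|u\|_{L^{p^\sharp}(\partial H)}=T\big\},\qquad
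\Phi_H(T)=\inf_{u\in\cA_T}\|\nabla u\|_{L^p(H)}.
\]
The inequalities
\begin{equation}\label{eq:main ineq}
\|\nabla u\|_{L^p(H)}\ge\Phi_H(T)\qquad\text{for all }u\in\cA_T
\end{equation}
contain the sharp Sobolev inequality, as $\Phi_H(0)$ is its constant $S_{n,p}$. They also contain the sharp trace inequality of Escobar \cite{Esc} and Nazaret \cite{Naz}, which corresponds to one particular value $T=T_E$. For $T>0$, the set $\cM_T$ of extremals of \eqref{eq:main ineq} was determined by Carlen \& Loss \cite{CL} when $p=2$ and by Maggi \& Neumayer \cite{MN} in general; see section~\ref{ssec:min}.

The stability problem asks for a comparison between the deficit and the distance to the extremals,
\[
\delta_T(u)=\|\nabla u\|^p_{L^p(H)}-\Phi_H(T)^p,\qquad d_T(u)=\inf_{v\in\cM_T}\|\nabla(u-v)\|_{L^p(H)}.
\]
Neumayer \cite{Neu} recently proved that, for each $p$ and $T$, $\delta_T(u_j)\to0$ implies $d_T(u_j)\to0$. A rate has been obtained in two cases. For $p=2$, this theorem and the local analysis of Fan, Li \& Zhang \cite{FLZ} (and of Ho \cite{Ho} at $T_E$) give $\delta_T\ge\alpha_Td_T^2$, with no information on $\alpha_T>0$. For the Escobar inequality, which covers $T=T_E$, Ma, Zhang \& Zhou \cite{MZZ} proved stability with the sharp exponent $\max\{2,p\}$ when $n\ge3$. To our knowledge, no rate was known when $p\ne2$ and $T\neq T_E$.

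Here we obtain the sharp rate for all $n$, $p$ and $T$, together with the sharp dependence of the constant on $T$. Let $V(y)=|y|^{(p-2)/2}y$ and
\[
\cE_T(u)=\inf_{v\in\cM_T}\int_H|V(\nabla u)-V(\nabla v)|^2\,dx,\qquad \gamma(T)=\min\{T^p,\,T^{-2p^*}\}.
\]
The integrand is comparable to $(|\nabla u|+|\nabla v|)^{p-2}|\nabla u-\nabla v|^2$.

\begin{theorem}\label{thm:main}
Fix $n\ge2$ and $p\in(1,n)$. There is $c=c(n,p)>0$ such that
\[
\delta_T(u)\ge c\,\gamma(T)\,\cE_T(u)\qquad\text{for all $T>0$ and all }u\in\cA_T.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
There is $c=c(n,p)>0$ such that, for all $T>0$ and all $u\in\cA_T$,
\begin{equation}\label{eq:cor}
\frac{\delta_T(u)}{\|\nabla u\|_{L^p(H)}^p}\ge c\,\gamma(T)\left(\frac{d_T(u)}{\|\nabla u\|_{L^p(H)}}\right)^{\max\{2,p\}}.
\end{equation}
\end{corollary}

Neither the exponent nor the factor $\gamma(T)$ can be improved.

\begin{theorem}\label{thm:opt}
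Fix $n\geq 2$, $p\in(1,n)$ and $T>0$.
\begin{enumerate}
\item[(a)] There are $u_j\in\cA_T$ with $0<d_T(u_j)\to0$ and $\delta_T(u_j)\le C(n,p,T)\,d_T(u_j)^{\max\{2,p\}}$.
\item[(b)] There is $u\in\cA_T$ with $\delta_T(u)\le C\gamma(T)\|\nabla u\|^p_{L^p(H)}$ and $\|\nabla u\|_{L^p(H)}\le Cd_T(u)$, where $C=C(n,p)$.
\end{enumerate}
\end{theorem}

For the Sobolev inequality on $\R^n$, sharp stability is due to Bianchi \& Egnell \cite{BE} for $p=2$ and to Figalli \& Zhang \cite{FZ} for all $p$, following \cite{CFMP,FN,Neu20}. Effective constants with the optimal dependence on $n$ were found in \cite{DEFFL} for $p=2$ and by Zhou \& Zou \cite{ZZ} in general. Our constant is computable in principle, but we do not study its dependence on $n$ and $p$.

The sharp results just quoted rest on a spectral gap for the linearized problem. We argue instead from the mass transportation proof of \eqref{eq:main ineq} in \cite{MN}, which builds on \cite{CENV,Naz}. The model is the work of Figalli, Maggi \& Pratelli \cite{FMP} on the isoperimetric inequality. There the deficit controls the derivative of the Brenier map, and this control is integrated by means of a Poincar\'e-type inequality on the competitor itself. As pointed out in \cite{Neu}, the obstacle to such a strategy for $p>1$ is that information on the map is lost where $u$ is small.

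To describe how we get around this, write $u$ and an extremal as multiples of $w^{-n/p^*}$ and $W^{-n/p^*}$, as in \cite{BL,BCFGG}, and let $\TM$ be a monotone transport map between their $p^*$-th powers. The deficit forces $D\TM$ to be close to $\tau\,\Id$, where $\tau=W(\TM)/w$, and it forces $\nabla w$ to be close to $\nabla W(\TM)$. The first observation is that these two errors together control $\nabla\log\tau$. The second is that they imply a Poincar\'e inequality for the measure $|u|^{p^*}dx$, valid for bounded functions and up to an additive error of the size of the deficit (Proposition~\ref{prop:P}). Its proof treats the tails with a Lyapunov-type argument in the spirit of \cite{BBCG}. It rules out splitting of mass with the sharp $W^{1,1}$ Sobolev inequality. Applying it to truncations of $(\log\tau)^2$ and of the squared displacement, we find that $\TM$ is nearly a homothety, with no loss in the exponent.

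As $T\to\infty$ the extremals concentrate in a flat region near $\partial H$, and we compute the Brenier map in coordinates adapted to that region. As $T\to0$ they move away from $\partial H$, and the factor $T^p$ arises when we recover their height from the boundary term.

\section{Preliminaries}

Throughout, $q=\frac p{p-1}$, $n'=\frac{n}{n-1}$ and $\beta=\frac{n-p}{p-1}=(n-1)q-n>0$, and we write $x=(x_1,x')$. The space $\dot W^{1,p}(H)$ is the completion of $C_c^\infty(\overline H)$ in the norm $\|\nabla u\|_{L^p(H)}$. Unless indicated otherwise, the constants $c,C>0$ and those implicit in $\simeq$ and $O(\cdot)$ depend only on $n$ and $p$.

For $t\in\{p,q\}$ let $V_t(y)=|y|^{(t-2)/2}y$, so that $V=V_p$. We use the standard equivalences
\begin{equation}\label{eq:V}
|V_t(y)-V_t(z)|^2\simeq(|y|+|z|)^{t-2}|y-z|^2\simeq\tfrac1t|y|^t-\tfrac1t|z|^t-|z|^{t-2}z\cdot(y-z).
\end{equation}
Integrating $\partial_1|f|^{p^\sharp}$ over $H$ gives
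\begin{equation}\label{eq:trace}
\|f\|_{L^{p^\sharp}(\partial H)}^{p^\sharp}\le p^\sharp\|\nabla f\|_{L^p(H)}\|f\|_{L^{p^*}(H)}^{p^\sharp-1}.
\end{equation}

\subsection{Minimizers for $\Phi_H(T)$}\label{ssec:min}
Call a pair $(s,\kappa)$ \emph{admissible} if either $\kappa=1$ and $s\ge-1$, or $s=-1$ and $-1<\kappa\le1$. For such a pair set
\[
r=|x-se_1|,\qquad W=\frac{r^q+\kappa}{q},\qquad N=\int_HW^{-n}dx,\qquad U=N^{-1/p^*}W^{-n/p^*}.
\]
After a dilation, the classification in \cite{MN} reads as follows: for every $T>0$ there is an admissible pair such that
\[
\cM_T=\{\pm a^{n/p^*}U(ax+b):a>0,\ b\in\partial H\}.
\]
The cases $\kappa>0$, $\kappa=0$ and $\kappa<0$ correspond to $T<T_E$, $T=T_E$ and $T>T_E$. Let $\mu=U^{p^*}dx$ on $H$, and put
\[
\e=\min\{1,1+\kappa\},\qquad\sigma=1+s_+,\qquad x_*=s_+e_1,\qquad k=(n/p^*)^pN^{p/n}.
\]
At least one of $\e$ and $\sigma$ equals $1$. If $\kappa\ge0$, then $W\simeq1+|x-x_*|^q$ in $H$. If $\kappa<0$, then $r^2=1+2x_1+|x|^2$, so that $W\simeq\e+x_1+|x'|^2$ for $|x|\le1$ and $W\simeq|x|^q$ for $|x|\ge1$. Hence, in the coordinates
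\[
\hat x=\Lambda^{-1}(x-x_*),\qquad\Lambda=\operatorname{diag}(\e,\sqrt\e,\dots,\sqrt\e),
\]
we have in all cases
\[
c\big(1+|\hat x_1|+|\hat x'|^{\min\{2,q\}}\big)\le W/\e\le C(1+|\hat x|)^{\max\{2,q\}}\qquad\text{in }H.
\]
It follows that $N\simeq\e^{-n}\det\Lambda=\e^{(1-n)/2}$ and $d\mu\simeq(W/\e)^{-n}d\hat x$. In particular, in the variable $\hat x$ the measures $\mu$ are uniformly tight and have uniformly bounded densities. The sets
\[
K_R=\{x\in\overline H:W\le R\e\}
\]
are bounded in this variable and exhaust $\overline H$, uniformly in $(s,\kappa)$.

We use two weights, $m=1+W\simeq1+r^q$ and $m_*=m+r^{q-2}$. The description of $W$ above gives
\begin{equation}\label{eq:sizes}
\int m_*\,d\mu\simeq\int r^qd\mu\simeq1,\qquad \|\nabla U\|_{L^p(H)}^p=k\int r^qd\mu\simeq k,\qquad\frac1N\int_{\partial H}W^{1-n}\simeq\sigma^{-1-\beta}.
\end{equation}
Thus $T^{p^\sharp}\simeq N^{1/n}\sigma^{-1-\beta}$, that is,
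\begin{equation}\label{eq:gamma}
T\simeq\e^{-1/(2p^*)}\sigma^{-\beta/p},\qquad\text{and so}\qquad\gamma(T)\simeq\e\sigma^{-\beta}.
\end{equation}

The lengths over which $W$ changes by a bounded factor are recorded by the matrix field
\[
A=\operatorname{diag}(\ell_1,\dots,\ell_n),\qquad\ell_1=Wm^{-1/p},\qquad\ell_2=\dots=\ell_n=W^{1/2}m^{1/q-1/2}.
\]
Each $\ell_i$ is a function of $W$ with $0\le d\log\ell_i/d\log W\le1$. Moreover $\ell_1/\ell_2=(W/m)^{1/2}$ and $\ell_1\le\ell_2\le m^{1/q}$. On $\overline H$ we have
\begin{equation}\label{eq:A}
|A\nabla W|\le CW,\qquad|A^{-1}(x-x_*)|\le C,\qquad|A^{-1}\Lambda|\le C.
\end{equation}
Indeed, if $\kappa\geq0$ or $|x|\geq1$, then $W\simeq m$ and $\ell_i\simeq m^{1/q}\simeq1+r$. Otherwise $r\simeq1$, $\ell_1\simeq W$, $\ell_2\simeq W^{1/2}$ and $\e+x_1+|x'|^2\simeq W$. On $K_R$ we also have $m+|\Lambda^{-1}A|\le C(R)$.

We note two consequences. Integrating the first bound in \eqref{eq:A} along a segment shows that, for $x,z\in\overline H$,
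\begin{equation}\label{eq:slow}
|A(z)^{-1}(x-z)|\le t\le c\quad\Longrightarrow\quad|W(x)/W(z)-1|\le Ct.
\end{equation}
Distinguishing the cases $q\ge2$ and $q<2$, one finds
\begin{equation}\label{eq:hess}
|h|\le Cm^{1/q}\quad\Longrightarrow\quad(r+|h|)^{q-2}\le C'm^{-2/q}m_*.
\end{equation}

For a vector field $\zeta$, let
\[
\cL\zeta=-W^n\dv(W^{1-n}\zeta)=(n-1)\zeta\cdot\nabla W-W\dv\zeta,\qquad\xi=WA^{-1}\zeta.
\]

\begin{lemma}\label{lem:field}
There are $R_0=R_0(n,p)$ and a smooth vector field $\zeta$ on $\overline H$ such that
\begin{enumerate}
\item[(i)] $|\xi|+W|A^{-1}D\zeta\,A|\le Cm$ and $|\zeta|\le C(|x|+\sigma)/\e$ on $\overline H$;
\item[(ii)] $\cL\zeta\ge cm_*$ and $\zeta\cdot\nabla W\ge0$ on $\overline H\setminus K_{R_0}$;
\item[(iii)] $-\zeta_1\ge\sigma-Cx_1/\e$ on $\overline H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\zeta^0=x-\sigma e_1$ satisfies (iii), and it satisfies (i) by \eqref{eq:A} and $W/\ell_1=m^{1/p}$. Since $|s-\sigma|\le2$,
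\[
\zeta^0\cdot\nabla W\ge r^q-2r^{q-1},\qquad\cL\zeta^0\ge(n/p-1)r^q-2(n-1)r^{q-1}-n/q.
\]
So the inequalities in (ii) hold where $r\ge r_0(n,p)$. If $\kappa\ge0$, we take $\zeta=\zeta^0$ and $R_0$ large.

Let $\kappa<0$, so that $r\ge1$, $x_*=0$ and $\min_{\overline H}W=\e/q$. Put $Z=(x_1,x'/2)$ and $\zeta^1=r^{-2n}W^{-1}Z$. This field satisfies (i) by \eqref{eq:A} and $|A\nabla\log r|\le\ell_2/r\le C$, and $0\le\zeta^1_1\le Cx_1/\e$. We have $Z\cdot(x+e_1)\ge(r^2-1)/2$ and $W-\e/q=\int_1^rt^{q-1}dt\le r^q(r^2-1)/2$. Therefore $Z\cdot\nabla W\ge r^{-2}(W-\e/q)$, and
\[
r^{2n}\cL\zeta^1=n\frac{Z\cdot\nabla W}W+2n\frac{Z\cdot(x+e_1)}{r^2}-\frac{n+1}2\ge\frac{n-1}2-\frac{n\e}{qW}.
\]
Where $W\ge4n\e/q$ we get $\cL\zeta^1\ge r^{-2n}/4$ and $\zeta^1\cdot\nabla W\ge r^{-2n-2}/2$. Hence $\zeta=\zeta^0+C_0\zeta^1$ works for $C_0=C_0(n,p)$ large.
\end{proof}

\subsection{Mass transportation background}
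We use the following form of the theorems of Brenier \cite{Bre} and Caffarelli \cite{Caf1,Caf2}. Let $\Omega_1,\Omega_2$ be bounded open convex sets, carrying densities $f_1,f_2$ of equal mass that are positive and H\"older continuous on the closures. Then there is a convex $\varphi\in C^2(\Omega_1)\cap C^1(\overline{\Omega_1})$ such that $\nabla\varphi$ is a homeomorphism of $\Omega_1$ onto $\Omega_2$, pushes $f_1dx$ forward to $f_2dx$, and satisfies $f_1=f_2(\nabla\varphi)\det D^2\varphi$. Since $\varphi$ is convex with bounded gradient, $\nabla\varphi\in W^{1,1}(\Omega_1)$.

Let $\theta=\int_H|u|^{p^*}\in(0,1]$. We call $u$ \emph{regular} if $u\in C^1(\overline H)$, $u>0$ on $\overline H$, and $u=\theta^{1/p^*}U$ outside a bounded set. Regular functions are dense among the nonnegative functions of $\dot W^{1,p}(H)$ with the same $\theta$. To see this, approximate by some $0\le u_0\in C_c^\infty(\overline H)$ and take $\lambda u_0+(1-\chi+\eta\chi)\theta^{1/p^*}U$. Here $\chi$ is a cutoff on a large ball, $\eta>0$ is small, and $\lambda$ is chosen to restore the mass.

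For regular $u$, define $w$ by $u=N^{-1/p^*}w^{-n/p^*}$. For large $L$ let
\[
\Omega=H\cap B_L,\qquad\Gamma=\partial H\cap B_L,\qquad\Sigma=H\cap\partial B_L,
\]
and define the measures
\[
\rho=N^{-1}w^{-n}dx\ \text{ on }\Omega,\qquad\varsigma=N^{-1}w^{1-n}\mathcal H^{n-1}\ \text{ on }\partial\Omega.
\]
Then $\rho(\Omega)=\theta\mu(\Omega)$, and $L\varsigma(\Sigma)\to0$ as $L\to\infty$ because $\beta>0$. Applying the theorem above on $\Lambda^{-1}\Omega$, we obtain a map
\[
\TM(x)=\Lambda\nabla\varphi(\Lambda^{-1}x),\qquad\TM:\Omega\to\Omega,\qquad\TM_\#\rho=\theta\mu|_\Omega.
\]
\emph{A bar denotes composition with $\TM$}; for instance $\bar W=W\circ\TM$ and $\overline{\nabla W}=(\nabla W)\circ\TM$. Set
\[
\tau=\bar W/w,\qquad M=\tau^{-1}D^2\varphi(\Lambda^{-1}x).
\]
Then $M$ is symmetric and positive definite, $D\TM=\tau\Lambda M\Lambda^{-1}$, and $\det M=1/\theta$.

\subsection{Mass transportation argument}
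We now recast the argument of \cite{MN}, keeping all of its error terms. For $u\in\dot W^{1,p}(H)$ let
\[
J(u)=\frac1{pk}\int_H|\nabla u|^p+\frac{s\,N^{-1/n}}{n-1}\int_{\partial H}|u|^{p^\sharp},\qquad\cF(u)=J(u)-J(U).
\]
On $\cA_T$ we have $\cF=\delta_T/(pk)$. Since $s\ge-1$, \eqref{eq:trace} and Young's inequality give
\begin{equation}\label{eq:coercive}
\int_H|\nabla u|^p\le Ck\Big(J(u)+C\int_H|u|^{p^*}\Big).
\end{equation}

For regular $u$, consider the defects in Young's inequality and in the arithmetic-geometric mean inequality,
\[
Y=\tfrac1p|\nabla w|^p+\tfrac1q\bar r^q-\nabla w\cdot(\TM-se_1)\ge0,\qquad\Theta=\tr M-n\theta^{-1/n}\ge0.
\]
We have $|\nabla u|^pdx=k|\nabla w|^pd\rho$ and $w\dv\TM=\bar W\tr M$. Integrating $w^{-n}\nabla w\cdot(\TM-se_1)$ by parts over $\Omega$, we find that as $L\to\infty$,
\begin{equation}\label{eq:identity}
J(u)=\theta^{1/n'}I_1-\theta I_2+\int_\Omega\Big(Y+\frac{\bar W\Theta}{n-1}\Big)d\rho+\frac1{n-1}\int_\Gamma\TM_1\,d\varsigma+o(1),
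\end{equation}
where $I_1=n'\int W\,d\mu$ and $I_2=\frac1q\int r^qd\mu$. Note that $\TM_1\ge0$, that $c\e\le I_1\le C$, and that $0\le I_2\le C$. For $u=U$ we have $\TM=\mathrm{id}$ and the error terms vanish. By density and $J(u)=J(|u|)$,
\begin{equation}\label{eq:lower}
J(U)=I_1-I_2,\qquad J(u)\ge\theta^{1/n'}I_1-\theta I_2\quad\text{whenever }\int_H|u|^{p^*}=\theta\le1.
\end{equation}

\begin{remark}
Let $m_i>0$ and $t_i\ge0$ satisfy $m_1^{p^*}+m_2^{p^*}=1$ and $t_1^{p^\sharp}+t_2^{p^\sharp}=T^{p^\sharp}$. Applying \eqref{eq:lower} to $m_iu_i$ with $u_i\in\cA_{t_i/m_i}$ and adding gives a quantitative form of the strict binding inequality of \cite{Neu}:
\[
m_1^p\Phi_H(t_1/m_1)^p+m_2^p\Phi_H(t_2/m_2)^p-\Phi_H(T)^p\ge pkI_1\big(m_1^{p^\sharp}+m_2^{p^\sharp}-1\big)>0.
\]
\end{remark}

From now on $u$ is regular with $\theta=1$, and $\delta$ is a number with $\delta>\cF(u)/\e$. Let $\omega=(Y+\bar W\Theta)/\e$. By \eqref{eq:identity}, for all $L$ large enough in terms of $u$, $\delta$ and $(s,\kappa)$,
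\begin{equation}\label{eq:budget}
\int_\Omega\omega\,d\rho+\frac1\e\int_\Gamma\TM_1\,d\varsigma+\frac{L+\sigma}\e\,\varsigma(\Sigma)\le C\delta.
\end{equation}
We measure the two errors in the frame $\bar A$, setting
\[
E=\tau^{-1}\bar A^{-1}D\TM\,\bar A-\Id,\qquad P=\bar W^{-1}\bar A\,(\nabla w-\overline{\nabla W}),\qquad X=|E|+|P|.
\]

\begin{lemma}\label{lem:pointwise}
At every point of $\Omega$, for all $t\in[0,1]$ and $\eta\in(0,1]$,
\begin{equation}\label{eq:pointwise}
\bar m\,tX\le C\eta\,\bar m_*t^2+C\omega/\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=(\bar W/(\e\bar m))^{1/2}$, and note that $\alpha\ge c$. The matrix $E$ is the conjugate of $M-\Id$ by the diagonal matrix $\bar A^{-1}\Lambda$, whose entries have ratios $1$ or $\alpha^{\pm1}$. So $|E|\le C\alpha|M-\Id|$. If $\lambda_i$ are the eigenvalues of $M$, then $\det M=1$ gives
\[
\Theta=\sum_i(\lambda_i-1-\log\lambda_i)\ge c\min\{|M-\Id|,|M-\Id|^2\}.
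\]
Considering separately $|M-\Id|\le1$ and $|M-\Id|>1$, we get $t|E|\le\eta t^2+C\alpha^2\Theta/\eta$. Since $\bar m\alpha^2=\bar W/\e$, this is the required bound for $E$.

For any $h\in\R^n$, Young's inequality for the vectors $\nabla w$ and $\TM-se_1+h$, together with \eqref{eq:V}, gives
\[
(\nabla w-\overline{\nabla W})\cdot h\le Y+C(\bar r+|h|)^{q-2}|h|^2.
\]
Assuming $P\ne0$, take $h=\eta t\alpha^{-2}\bar AP/|P|$. The left side equals $\e\eta\bar mt|P|$. We have $|h|\le\eta t\alpha^{-2}\bar\ell_2\le C\bar m^{1/q}$ and $\bar\ell_2^2\bar m^{-2/q}=\e\alpha^2$. By \eqref{eq:hess}, the last term is therefore at most $C\e\eta^2t^2\bar m_*$. Now divide by $\e\eta$.
\end{proof}

For a function $g$ on $\Omega$, let $\sD g=\tau^{-1}\bar A\nabla g$. For $f$ locally Lipschitz on $\overline H$, $a>0$ and $b\in\R^n$, the definitions of $E$ and $P$ give
\begin{equation}\label{eq:chain}
\begin{gathered}
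\sD\bar f=(\Id+E)^\top\,\overline{A\nabla f},\qquad\sD\log w=\overline{A\nabla W}/\bar W+P,\\
\big|\sD(\TM-ax-b)_i\big|\le\bar\ell_i\,\big(X+|1-a/\tau|\big).
\end{gathered}
\end{equation}
In $\sD\log\tau=\sD\log\bar W-\sD\log w$ the leading terms cancel. So by \eqref{eq:A},
\begin{equation}\label{eq:tau}
|\sD\log\tau|=\big|E^\top\overline{A\nabla W}/\bar W-P\big|\le CX.
\end{equation}
Finally, let $\zeta$ be any smooth vector field, let $\xi=WA^{-1}\zeta$, and let $g\in W^{1,1}(\Omega)\cap C(\overline\Omega)$. The divergence theorem for $g\,w^{1-n}\bar\zeta$ reads
\begin{equation}\label{eq:div}
\int_\Omega g\,\overline{\cL\zeta}\,d\rho+\int_{\partial\Omega}g\,\bar\zeta\cdot\nu\,d\varsigma
=\int_\Omega\bar\xi\cdot\sD g\,d\rho+\int_\Omega g\Big[\tr\big(\overline{WA^{-1}D\zeta A}\;E\big)-(n-1)\bar\xi\cdot P\Big]d\rho,
\end{equation}
where $\nu$ is the outer unit normal.

\section{A Poincar\'e inequality for almost extremals}

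We keep the setting of \eqref{eq:budget}. Let $\zeta$ and $\xi$ be given by Lemma~\ref{lem:field}, and write $\Omega_R=\TM^{-1}(K_R)$.

\begin{proposition}\label{prop:P}
There are $R\ge R_0$, $\delta_0>0$ and $C$, depending only on $n$ and $p$, such that the following holds if $\delta\le\delta_0$ and $L$ is large. For every $g\in W^{1,1}(\Omega)\cap C(\overline\Omega)$ with $0\le g\le1$ and $\rho(\{g=0\})\ge1/4$,
\begin{equation}\label{eq:P}
\int_\Omega g\,\bar m_*\,d\rho+\sigma\int_\Gamma g\,d\varsigma\le C\cN(g)+C\delta,
\end{equation}
where
\[
\cN(g)=\int_{\Omega_R}|\sD g|\,d\rho+\int_{\Omega\setminus\Omega_R}(\bar\xi\cdot\sD g)_+\,d\rho\le C\int_\Omega\bar m|\sD g|\,d\rho.
\]
\end{proposition}

\begin{proof}
Let $\mathcal I$ denote the left side of \eqref{eq:P}. It is finite by \eqref{eq:sizes}.

{\it Step 1: The tails.} We apply \eqref{eq:div}. By Lemma~\ref{lem:field}(i), (iii) and \eqref{eq:budget}, the boundary integral is at least $\sigma\int_\Gamma g\,d\varsigma-C\delta$. By (i) and \eqref{eq:pointwise} with $t=g$, the last integral is at most $C\eta\mathcal I+C\delta/\eta$. We have $\cL\zeta\ge cm_*$ off $K_{R_0}$, while $|\cL\zeta|\le Cm$ everywhere by (i) and \eqref{eq:A}. Choosing $\eta$ small, we obtain
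\begin{equation}\label{eq:hardy}
\mathcal I\le C\int_{\Omega_{R_0}}g\,\bar m_*\,d\rho+C\int_\Omega(\bar\xi\cdot\sD g)_+\,d\rho+C\delta.
\end{equation}

{\it Step 2: Transplanting the Sobolev inequality.} Let $\chi\ge0$ be a smooth compactly supported function of $\hat x$, and consider $f=g\,\tau^{n-1}\bar\chi$. The measure $\hat\rho=\tau^nd\hat x$ on $\Omega$ is pushed forward by $\TM$ to $d\hat x$, and $d\hat\rho\simeq(\bar W/\e)^nd\rho$. By \eqref{eq:chain},
\[
\Lambda\nabla f=\tau^n\Lambda\bar A^{-1}\Big[g\,(\Id+E)^\top\overline{A\nabla\chi}+\bar\chi\,\sD g+(n-1)g\bar\chi\,\sD\log\tau\Big].
\]
Here $\Lambda\nabla$ is the gradient with respect to $\hat x$. Using \eqref{eq:A} and \eqref{eq:tau}, we get
\begin{equation}\label{eq:transplant}
\begin{gathered}
\|f\|_{L^{n'}(d\hat x)}=\|g\bar\chi\|_{L^{n'}(\hat\rho)},\\
\int_\Omega|\Lambda\nabla f|\,d\hat x\le\int_\Omega g\,\overline{|\Lambda\nabla\chi|}\,d\hat\rho+C_\chi\int_{\TM^{-1}(\spt\chi)}\big(|\sD g|+gX\big)\,d\rho.
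\end{gathered}
\end{equation}
The constant $C_\chi$ depends only on $n$, $p$, and bounds for the support and the $C^1$ norm of $\chi$ in the variable $\hat x$.

{\it Step 3: Small sets.} Take $\chi=1$ on $K_{R_0}$, with $\spt\chi\cap\overline H\subset K_{R_1}$ for some $R_1=R_1(n,p)$. Extend $f$ by zero to $H$. In the variable $\hat x$, its jump across $\Sigma$ has total variation at most
\[
C\e^{n-1}N\varsigma(\Sigma)/\det\Lambda\le C\varsigma(\Sigma)/\e\le C\delta.
\]
The Sobolev inequality for $BV$ functions on a half-space, \eqref{eq:transplant}, and \eqref{eq:pointwise} with $t=g$ and $\eta=1$ give
\begin{equation}\label{eq:sob}
\|g\|_{L^{n'}(\Omega_{R_0},\rho)}\le C\mathcal I+C\int_{\Omega_{R_1}}|\sD g|\,d\rho+C\delta.
\end{equation}
For $\lambda\in(0,1/4)$, let $t_0=\inf\{t\ge0:\rho(\{g>t\})\le\lambda\}$. Since $q-2>-1$, the functions $m_*^n$ are uniformly integrable on $K_{R_0}$ with respect to $\mu$. H\"older's inequality on $\{g>t_0\}$ thus gives
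\[
\int_{\Omega_{R_0}}g\,\bar m_*\,d\rho\le Ct_0+o_\lambda(1)\,\|g\|_{L^{n'}(\Omega_{R_0},\rho)},
\]
where $o_\lambda(1)\to0$ as $\lambda\to0$, uniformly in $(s,\kappa)$. We insert this and \eqref{eq:sob} in \eqref{eq:hardy}, and fix $\lambda=\lambda(n,p)$ small enough to absorb $\mathcal I$. For any $R\ge R_1$, this yields $\mathcal I\le Ct_0+C(R)\cN(g)+C\delta$.

{\it Step 4: Large sets.} It remains to show that $t_0\le C\int_{\Omega_R}|\sD g|\,d\rho$. We may assume $t_0>0$, and then $\rho(\{g\ge t_0\})\ge\lambda$.

In this step, balls, volumes and distances refer to the variable $\hat x$. By tightness and the bound on the density of $\mu$, there is a ball $Q\subset H$ with $\mu(Q)\ge1-\lambda/2$ that lies in $\{|\hat x|\le C\}$ and at distance at least $c$ from $\partial H$. Set $g_1=\min\{1,g/t_0\}$ and $g_2=1-g_1$. Each $g_i$ vanishes on a subset of $\TM^{-1}(Q)$ of $\rho$-measure at least $\lambda/2$, and hence of $\hat\rho$-measure at least some $c_1=c_1(n,p)>0$. If $\chi=1$ on $Q$, H\"older's inequality gives
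\[
|Q|=\int_{\TM^{-1}(Q)}(g_1+g_2)\,d\hat\rho\le(|Q|-c_1)^{1/n}\sum_{i=1}^2\|g_i\bar\chi\|_{L^{n'}(\hat\rho)}.
\]
The perimeter of $Q$ is $\operatorname{Per}(Q)=n|B_1|^{1/n}|Q|^{1/n'}$. So there is $c_2=c_2(n,p)>0$ with
\[
n|B_1|^{1/n}\sum_{i=1}^2\|g_i\bar\chi\|_{L^{n'}(\hat\rho)}\ge\operatorname{Per}(Q)+3c_2.
\]
Choose $\chi$ supported in a slightly larger ball, still compactly contained in $H$, with $\int|\Lambda\nabla\chi|\,d\hat x\le\operatorname{Per}(Q)+c_2$ and $C_\chi\le C$. Fix $R\ge R_1$ such that $\spt\chi\subset K_R$.

For large $L$, the functions $g_i\tau^{n-1}\bar\chi$ have compact support in $\Omega$. We apply to each of them the sharp inequality $n|B_1|^{1/n}\|f\|_{L^{n'}}\le\|\nabla f\|_{L^1}$ in the variable $\hat x$, use \eqref{eq:transplant}, and add. As $g_1+g_2=1$, the result is
\[
2c_2\le\frac C{t_0}\int_{\Omega_R}|\sD g|\,d\rho+C\int_\Omega X\,d\rho.
\]
By \eqref{eq:pointwise} with $t=1$ and $\eta=\sqrt\delta$, the last term is at most $C\sqrt\delta$. This is less than $c_2$ if $\delta_0$ is small, and the bound for $t_0$ follows.
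\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove a stronger statement, in which the trace norm is not prescribed:
\begin{equation}\label{eq:goal}
\cE_T(u)\le Ck\,\sigma^\beta\,\cF(u)/\e\qquad\text{whenever }\|u\|_{L^{p^*}(H)}=1.
\end{equation}
The theorem follows from this, \eqref{eq:gamma}, and the identity $pk\cF=\delta_T$ on $\cA_T$.

In Steps 1--5, $u$ is regular. Let $\delta_1\le\delta_0$ be a small constant depending on $n$ and $p$. By \eqref{eq:coercive} and \eqref{eq:sizes} we always have $\cE_T(u)\le Ck(1+\cF(u))$. So we may assume $\sigma^\beta\cF(u)/\e<\delta_1$. Fix any $\delta>\cF(u)/\e$ with
\[
\delta_*:=\sigma^\beta\delta\le\delta_1.
\]
It suffices to prove $\cE_T(u)\le Ck\delta_*$. We take $L$ large, and in particular $\rho(\Omega)\ge1/2$.

{\it Step 1: $\tau$ is almost constant.} Let $a>0$ be a median of $\tau$ with respect to $\rho$, and set $g_\pm=\min\{1,(\log(\tau/a))_\pm^2\}$. By \eqref{eq:tau} and \eqref{eq:pointwise},
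\[
\bar m|\sD g_\pm|\le C\bar m\sqrt{g_\pm}\,X\le C\eta\,\bar m_*g_\pm+C\omega/\eta.
\]
Apply Proposition~\ref{prop:P} to $g_\pm$ and choose $\eta$ small. For $g_0=g_++g_-$ we obtain
\begin{equation}\label{eq:g0}
\int_\Omega g_0\bar m_*\,d\rho+\sigma\int_\Gamma g_0\,d\varsigma+\int_\Omega\bar m|\sD g_0|\,d\rho\le C\delta.
\end{equation}

{\it Step 2: $\TM$ is almost a homothety.} Let $b_i$ be a median of $\TM_i-ax_i$, and let $F=\TM-ax-b$. Let $\ell_i^R$ be obtained from $\ell_i$ by replacing $W$ with $\max\{W,R\e\}$, so that $\ell_i\le\ell_i^R\le C\ell_i$. For a fixed index $i$ and a fixed sign, set
\[
g=(1-g_0)\min\big\{1,\ (F_i)_\pm^2/(\bar\ell_i^R)^2\big\}.
\]
Where $g_0<1$ we have $|1-a/\tau|\le C\sqrt{g_0}$. So \eqref{eq:chain} and \eqref{eq:A} give, almost everywhere,
\[
\sD g=-2\vartheta g\,\overline{A\nabla W}/\bar W+O\big(|\sD g_0|+\sqrt g\,(X+\sqrt{g_0})\big).
\]
The first term comes from differentiating $\ell_i^R$; the function $\vartheta$ takes values in $[0,1]$ and vanishes on $\Omega_R$. Off $\Omega_R$ this term has a favorable sign, because $\xi\cdot A\nabla W/W=\zeta\cdot\nabla W\ge0$ off $K_R$. Hence \eqref{eq:pointwise} and \eqref{eq:g0} yield
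\[
\cN(g)\le C\eta\int_\Omega g\,\bar m_*\,d\rho+C\delta/\eta.
\]
We apply Proposition~\ref{prop:P} with $\eta$ small, sum over $i$ and the two signs, and add \eqref{eq:g0}. For
\[
G_{a,b}=\min\big\{1,\ \log^2(\tau/a)+|\bar A^{-1}(\TM-ax-b)|^2\big\}
\]
this gives
\begin{equation}\label{eq:Gab}
\int_\Omega G_{a,b}\,\bar m_*\,d\rho+\sigma\int_\Gamma G_{a,b}\,d\varsigma\le C\delta.
\end{equation}

{\it Step 3: The vertical translation.} We claim that
\begin{equation}\label{eq:b1}
|b_1|\le C\e\sigma\sqrt{\delta_*}.
\end{equation}
Let $\chi(x)=\chi_0(\Lambda^{-1}x/\sigma)$, where $0\le\chi_0\le1$ is a fixed cutoff supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$. On $\spt\chi\cap\overline H$ we have $W\simeq\e\sigma^q$, $m\simeq\sigma^q$ and $A\simeq\sigma\Lambda$. Moreover $\int_{\spt\chi}m_*\,d\mu\le C\sigma^{-\beta}$.

Use \eqref{eq:div} with $g=1$ and with the field $-\chi e_1$ in place of $\zeta$. For this field, $|\xi|+W|A^{-1}D\zeta A|\le Cm/\sigma$. The first integral in \eqref{eq:div} equals
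\[
\int_H\cL(-\chi e_1)\,d\mu=-\frac1N\int_{\partial H}\chi W^{1-n}\le-c\sigma^{-1-\beta}.
\]
By \eqref{eq:budget}, and \eqref{eq:pointwise} with $t=1$ and $\eta=\sqrt{\delta_*}$, we get
\[
\int_\Gamma\bar\chi\,d\varsigma\ge c\sigma^{-1-\beta}-\frac C\sigma\Big(\eta\sigma^{-\beta}+\frac\delta\eta\Big)\ge\frac c2\,\sigma^{-1-\beta}
\]
if $\delta_1$ is small. On $\Gamma\cap\{\bar\chi>0\}$ we have $b_1=\TM_1-F_1$ and $\bar\ell_1\simeq\e\sigma$, so that
\[
\min\{1,b_1^2/(\e\sigma)^2\}\le CG_{a,b}+C\TM_1/(\e\sigma).
\]
Integrating against $\bar\chi\,d\varsigma$ and using \eqref{eq:Gab} and \eqref{eq:budget}, we find $\min\{1,b_1^2/(\e\sigma)^2\}\le C\delta_*$. This proves \eqref{eq:b1}.

We now modify $(a,b)$ so that $b\in\partial H$. If $s\le1$, then $|b_1|\le C\sqrt{\delta_*}\,\bar\ell_1$ everywhere, and we replace $b$ by $b-b_1e_1$. If $s>1$, let $\lambda=s/(s-b_1)=1+O(\sqrt{\delta_*})$, and replace the map $ax+b$ by $x_*+\lambda(ax+b-x_*)$. This map preserves $H$. The displacement $F$ becomes $\lambda F+(1-\lambda)(\TM-x_*)$, and $|\bar A^{-1}(\TM-x_*)|\le C$ by \eqref{eq:A}. In both cases the function $G$ associated with the new pair is bounded by $C(G_{a,b}+\delta_*)$. Denoting the new pair again by $(a,b)$, we have $b\in\partial H$ and
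\begin{equation}\label{eq:G}
\int_\Omega G\,\bar m_*\,d\rho\le C\delta_*.
\end{equation}

{\it Step 4: The exceptional set is small for the extremal.} Change variables by $x\mapsto ax+b$, transforming $u$ by the corresponding symmetry of $\cM_T$. This replaces $w$ by $aw$ and $\tau$ by $\tau/a$, and it leaves $\cE_T(u)$, $\rho$, $Y$, $\omega$, $X$ and $\sD$ unchanged. So we may assume $(a,b)=(1,0)$, at the price that $\TM$ is now defined on $\Omega'=a\Omega+b$.

By \eqref{eq:slow}, there is $c_0=c_0(n,p)\in(0,1)$ such that on $\{G<c_0\}$,
\begin{equation}\label{eq:good}
|w/W-1|+|\bar W/W-1|\le C\sqrt G,\qquad \tfrac12\rho\le\mu\le2\rho,\qquad\bar A\simeq A,\qquad \bar m\simeq m.
\end{equation}
If $\delta_1$ is small and $L$ is large, \eqref{eq:G} gives $\rho(\{G<c_0/2\})\ge3/4$. In the original variables, this implies
\[
\int_H\min\{u^{p^*},a^nU(ax+b)^{p^*}\}\,dx\ge3/8.
\]
The left side tends to zero as $(a,b)$ leaves every compact subset of $(0,\infty)\times\partial H$. Thus $(a,b)$ stays in a compact set that depends on $u$ but not on $L$.

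Consequently we can choose first $L_0$ and then $L$ so large that $\Omega^0=H\cap B_{L_0}$ has the following properties in the new variables. It is contained in $\Omega'$, it satisfies
\begin{equation}\label{eq:outside}
\mu(H\setminus\Omega^0)\le\tfrac18,\qquad\int_{H\setminus\Omega^0}\big(|\nabla u|^p+|\nabla U|^p\big)\le k\delta,
\end{equation}
and Proposition~\ref{prop:P} holds on $\Omega^0$ for the regular function $U$, with the same $\delta$. For $U$ the transport map is the identity, the measure is $\mu$, and the derivative is $A\nabla$.

We apply this case of the proposition to $g=\min\{1,(2G/c_0-1)_+\}$, which vanishes on a subset of $\Omega^0$ of $\mu$-measure at least $\frac38-\frac18=\frac14$. The gradient of $g$ vanishes almost everywhere outside $\mathcal S=\{c_0/2<G<c_0\}$. On $\mathcal S$ we can use \eqref{eq:good}, and $|\sD G|\le C(1+X)$ there by \eqref{eq:chain}, \eqref{eq:tau} and \eqref{eq:A}. Therefore
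\begin{equation}\label{eq:holes}
\int_{\Omega^0\cap\{G\ge c_0\}}m\,d\mu\le C\int_{\Omega^0}m|A\nabla g|\,d\mu+C\delta
\le C\int_{\mathcal S}\bar m(1+X)\,d\rho+C\delta\le C\delta_*.
\end{equation}
The last inequality uses \eqref{eq:pointwise} with $t=\eta=1$, together with \eqref{eq:G}.

{\it Step 5: The gradient estimate.} We have
\[
\frac Nk|V(\nabla u)-V(\nabla U)|^2=\big|w^{-n/2}V(\nabla w)-W^{-n/2}V(\nabla W)\big|^2.
\]
Note that $V(\nabla W)=V_q(x-se_1)$, and that $|V(\nabla w)-V(\overline{\nabla W})|^2\le CY\le C\omega$ by \eqref{eq:V}. On $\{G<c_0\}$ we have $|\TM-x|^2\le G\bar m^{2/q}$, so \eqref{eq:V} and \eqref{eq:hess} give
\[
|V(\overline{\nabla W})-V(\nabla W)|^2\le CG\bar m_*.
\]
By \eqref{eq:good}, the first display of this step is then at most $Cw^{-n}(\omega+G\bar m_*)$ on $\{G<c_0\}$. On $\{G\ge c_0\}$, it is at most $Cw^{-n}(\omega+G\bar m)+CW^{-n}m$. We integrate over $\Omega^0$ using \eqref{eq:budget}, \eqref{eq:G} and \eqref{eq:holes}, and use \eqref{eq:outside} on the complement. This gives $\cE_T(u)\le Ck\delta_*$, and \eqref{eq:goal} is proved for regular $u$.

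Both sides of \eqref{eq:goal} are continuous on $\dot W^{1,p}(H)$, since $V$ is continuous from $L^p$ to $L^2$. Hence \eqref{eq:goal} holds for all $u\ge0$.

{\it Step 6: Sign-changing functions.} Replacing $u$ by $-u$ if needed, assume $\theta=\int_Hu_-^{p^*}\le1/2$. We have $J(u)=J(u_+)+J(u_-)$. Applying \eqref{eq:lower} to both terms gives
\[
\cF(u)\ge I_1\big(\theta^{1/n'}+(1-\theta)^{1/n'}-1\big)\ge c\e\theta.
\]
Applying it to $u_+$ alone gives $J(u_-)\le\cF(u)+C\theta$. By \eqref{eq:coercive}, $\int_H|\nabla u_-|^p\le Ck\cF(u)/\e$. Since
\[
\cE_T(u)\le2\cE_T(|u|)+8\int_H|\nabla u_-|^p\qquad\text{and}\qquad\cF(|u|)=\cF(u),
\]
we obtain \eqref{eq:goal} in general.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $p\ge2$, then \eqref{eq:V} gives $d_T(u)^p\le C\cE_T(u)$. If $p<2$, then \eqref{eq:V} and H\"older's inequality give, for $v\in\cM_T$,
\[
\|\nabla(u-v)\|_{L^p(H)}^2\le C\big(\|\nabla u\|_{L^p(H)}+\|\nabla v\|_{L^p(H)}\big)^{2-p}\int_H|V(\nabla u)-V(\nabla v)|^2.
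\]
As $\|\nabla v\|_{L^p(H)}\le\|\nabla u\|_{L^p(H)}$, we get $d_T(u)^2\le C\|\nabla u\|_{L^p(H)}^{2-p}\cE_T(u)$. In both cases, \eqref{eq:cor} follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}

The examples for (a) are versions of those in \cite{FZ}, adjusted to respect both constraints. We will use the Sobolev inequality $\|u-v\|_{L^{p^*}(H)}\le C\|\nabla(u-v)\|_{L^p(H)}$, and the bound
\begin{equation}\label{eq:sup}
|v(x)|\le C_T\,x_1^{-n/p^*}\qquad\text{for all }v\in\cM_T.
\end{equation}
This bound holds for $U$ and is invariant under the symmetries.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
{\it Step 1: Part (a) for $p\le2$.} In Steps 1 and 2, constants may depend on $T$. Fix a ball $B$ compactly contained in $H\setminus\{se_1\}$, and a divergence-free field $Z\in C_c^\infty(B;\R^n)$ with $Z\cdot\nabla U\not\equiv0$. Let $\Psi_t$ be its flow and $u_t=U\circ\Psi_t\in\cA_T$. The function $t\mapsto\delta_T(u_t)$ is smooth, nonnegative and zero at $t=0$, so $\delta_T(u_t)\le Ct^2$. Clearly $d_T(u_t)\to0$, and we claim that $d_T(u_t)\ge c|t|$ for small $t$.

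If not, then along a sequence $t\to0$ there are $v_t\in\cM_T$ with $\|u_t-v_t\|_{L^{p^*}(H)}=o(t)$. Then $v_t=a_t^{n/p^*}U(a_tx+b_t)$ with $(a_t,b_t)\to(1,0)$. The derivatives of this family with respect to $(a,b)$ at $(1,0)$ are, up to a common nonvanishing factor, $x\cdot\nabla W-W$ and $\partial_2W,\dots,\partial_nW$. These are linearly independent on $H\setminus B$, as their growth at infinity shows. Since $u_t=U$ off $B$, it follows that $|a_t-1|+|b_t|=o(t)$. Hence $\|u_t-U\|_{L^{p^*}(B)}=o(t)$, which contradicts $Z\cdot\nabla U\not\equiv0$.

{\it Step 2: Part (a) for $p>2$.} Fix nonzero nonnegative functions $\phi\in C_c^\infty(B_1)$ and $\phi_0\in C_c^\infty(H)$, and let
\[
u=U+t\,\phi(\cdot-he_1)-\lambda\phi_0.
\]
For $t>0$ small and $h$ large in terms of $t$, there is $\lambda=O(t^{p^*})$ for which $u\in\cA_T$. For large $h$ we have $\delta_T(u)\le Ct^p$ and $d_T(u)\le Ct$. Comparing $u$ with \eqref{eq:sup} on $B_1(he_1)$ gives $d_T(u)\ge ct$.

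{\it Step 3: Part (b) for large $T$.} Take $s=-1$ and $\kappa=\e-1$ with $\e$ small. Fix $\psi\in C_c^\infty(\R^{n-1})$ supported in the unit ball, with $0\le\psi\le3$ and $\psi=3$ on the ball of radius $1/2$. Set
\[
w=W+\e\,\psi(x'/\sqrt\e),\qquad N'=\int_Hw^{-n},\qquad u=(N')^{-1/p^*}w^{-n/p^*}.
\]
Since $w\simeq W$, the trace norm $T$ of $u$ is comparable to $\e^{-1/(2p^*)}$. It depends continuously on $\e$, so it takes every value larger than some $T_1(n,p)$. Also $\|\nabla u\|_{L^p(H)}^p\simeq k$.

Choose $t\in[0,3]$ such that $W'=W+\e t$ satisfies $\int_H(W')^{-n}=N'$. The function $W'$ comes from an admissible pair, whose associated objects we denote by primes; note that $k'\simeq k$. Let $Y_0=\frac1p|\nabla w|^p+\frac1qr^q-\nabla w\cdot(x+e_1)$. Integrating $w^{-n}\nabla w\cdot(x+e_1)$ by parts, as in \eqref{eq:identity}, gives
\[
N'\cF'(u)=\int_HY_0\,w^{-n}-\int_H\Big(W'w^{-n}-n'w^{1-n}+\frac{(W')^{1-n}}{n-1}\Big).
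\]
The last integrand is nonnegative by Young's inequality. Since $|\nabla W|\ge1$ and $|\nabla w-\nabla W|\le C\sqrt\e$, \eqref{eq:V} gives $Y_0\le C\e m$. Hence $\cF'(u)\le C\e$. For $v\in\cM_T$ we have $\cF'(v)\ge0$ by \eqref{eq:lower}, and therefore
\[
\delta_T(u)=pk'\big(\cF'(u)-\cF'(v)\big)\le Ck\e\le C\gamma(T)\|\nabla u\|_{L^p(H)}^p.
\]

As $\e\to0$, we have $\e^{-1}w(0,\sqrt\e\,y)\to\frac1q+\frac12|y|^2+\psi(y)$ locally uniformly in $y\in\R^{n-1}$. Let $e$ be a unit vector of $\R^{n-1}$. For $|y|\le1/4$, the limit at $y$ exceeds the limits at both points $y\pm2e$ by a fixed amount. So the trace of $u$ at $\sqrt\e\,y$ is smaller than its values at $\sqrt\e\,(y\pm2e)$ by at least $c\,U(0)$.

On the other hand, the superlevel sets of $|v|$ on $\partial H$ are convex for every $v\in\cM_T$. Thus $|u-v|\ge c\,U(0)/2$ at one of these three points, for each such $y$. Integrating in $y$ and using \eqref{eq:trace}, we conclude that
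\[
C\|\nabla(u-v)\|_{L^p(H)}\ge\|u-v\|_{L^{p^\sharp}(\partial H)}^{p^\sharp}\ge c\,U(0)^{p^\sharp}\e^{(n-1)/2}\simeq N^{1/n}\simeq\|\nabla u\|_{L^p(H)}.
\]

{\it Step 4: Part (b) for $T\le T_1$.} In this range $\gamma(T)\simeq T^p$. We first note that
\[
\Phi_H(T)^p\ge S_{n,p}^p-CT^p.
\]
If $s\ge1$, then $W^{-n/p^*}$ is a Sobolev extremal on $\R^n$, and its energy outside $H$ is $O(s^{-\beta})=O(T^p)$; this gives the bound. If $s<1$, then $T\ge c$ and the bound is trivial.

Fix $\phi_0\in C_c^\infty(\overline H)$ with $\|\phi_0\|_{L^{p^\sharp}(\partial H)}=1$ and $T_1\|\phi_0\|_{L^{p^*}(H)}\le1/2$. Choose $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_{L^{p^*}}=1$ and $\|\nabla\phi\|_{L^p}^p\le S_{n,p}^p+T^p$. For $h$ large, there is $\lambda\in[1/2,1]$ such that
\[
u=T\phi_0+\lambda\,\phi(\cdot-he_1)\in\cA_T.
\]
Then $\delta_T(u)\le CT^p$ and $\|\nabla u\|_{L^p(H)}\simeq1$. For $h$ large, \eqref{eq:sup} gives $\|u-v\|_{L^{p^*}(H)}\ge1/4$ for all $v\in\cM_T$. Hence $d_T(u)\ge c$, and the proof is complete.
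\end{proof}

\begin{thebibliography}{BCFGG20}

\bibitem[BBCG08]{BBCG}
D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin.
A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case.
{\em Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem[BCFGG20]{BCFGG}
F.~Bolley, D.~Cordero-Erausquin, Y.~Fujita, I.~Gentil, and A.~Guillin.
New sharp Gagliardo--Nirenberg--Sobolev inequalities and an improved Borell--Brascamp--Lieb inequality.
{\em Int. Math. Res. Not. IMRN}, (10):3042--3083, 2020.

\bibitem[BE91]{BE}
G.~Bianchi and H.~Egnell.
A note on the Sobolev inequality.
{\em J. Funct. Anal.}, 100(1):18--24, 1991.

\bibitem[BL08]{BL}
S.~G. Bobkov and M.~Ledoux.
From Brunn--Minkowski to sharp Sobolev inequalities.
{\em Ann. Mat. Pura Appl. (4)}, 187(3):369--384, 2008.

\bibitem[Bre91]{Bre}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued functions.
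{\em Comm. Pure Appl. Math.}, 44(4):375--417, 1991.

\bibitem[Caf92a]{Caf1}
L.~A. Caffarelli.
The regularity of mappings with a convex potential.
{\em J. Amer. Math. Soc.}, 5(1):99--104, 1992.

\bibitem[Caf92b]{Caf2}
L.~A. Caffarelli.
Boundary regularity of maps with convex potentials.
{\em Comm. Pure Appl. Math.}, 45(9):1141--1151, 1992.

\bibitem[CENV04]{CENV}
D.~Cordero-Erausquin, B.~Nazaret, and C.~Villani.
A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities.
{\em Adv. Math.}, 182(2):307--332, 2004.

\bibitem[CFMP09]{CFMP}
A.~Cianchi, N.~Fusco, F.~Maggi, and A.~Pratelli.
The sharp Sobolev inequality in quantitative form.
{\em J. Eur. Math. Soc.}, 11(5):1105--1139, 2009.

\bibitem[CL94]{CL}
E.~A. Carlen and M.~Loss.
On the minimization of symmetric functionals.
{\em Rev. Math. Phys.}, 6(5A):1011--1032, 1994.

\bibitem[DEFFL25]{DEFFL}
J.~Dolbeault, M.~J. Esteban, A.~Figalli, R.~L. Frank, and M.~Loss.
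Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence.
{\em Camb. J. Math.}, 13(2):359--430, 2025.

\bibitem[Esc88]{Esc}
J.~F. Escobar.
Sharp constant in a Sobolev trace inequality.
{\em Indiana Univ. Math. J.}, 37(3):687--698, 1988.

\bibitem[FLZ26]{FLZ}
S.~Fan, G.-D. Li, and J.~J. Zhang.
Stability of the Sobolev--Escobar bridge inequality.
arXiv:2604.12677, 2026.

\bibitem[FMP10]{FMP}
A.~Figalli, F.~Maggi, and A.~Pratelli.
A mass transportation approach to quantitative isoperimetric inequalities.
{\em Invent. Math.}, 182(1):167--211, 2010.

\bibitem[FN19]{FN}
A.~Figalli and R.~Neumayer.
Gradient stability for the Sobolev inequality: the case $p\ge2$.
{\em J. Eur. Math. Soc.}, 21(2):319--354, 2019.

\bibitem[FZ22]{FZ}
A.~Figalli and Y.~R.-Y. Zhang.
Sharp gradient stability for the Sobolev inequality.
{\em Duke Math. J.}, 171(12):2407--2459, 2022.

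\bibitem[Ho22]{Ho}
P.~T. Ho.
A note on the Sobolev trace inequality.
{\em Proc. Amer. Math. Soc.}, 150(3):1257--1267, 2022.

\bibitem[MN17]{MN}
F.~Maggi and R.~Neumayer.
A bridge between Sobolev and Escobar inequalities and beyond.
{\em J. Funct. Anal.}, 273(6):2070--2106, 2017.

\bibitem[MZZ26]{MZZ}
X.-N. Ma, Y.~Zhang, and Y.~Zhou.
Sharp gradient stability for the Sobolev trace inequality.
arXiv:2607.17588, 2026.

\bibitem[Naz06]{Naz}
B.~Nazaret.
Best constant in Sobolev trace inequalities on the half-space.
{\em Nonlinear Anal.}, 65(10):1977--1985, 2006.

\bibitem[Neu20]{Neu20}
R.~Neumayer.
A note on strong-form stability for the Sobolev inequality.
{\em Calc. Var. Partial Differential Equations}, 59(1):Paper No. 25, 2020.

\bibitem[Neu26]{Neu}
R.~Neumayer.
Qualitative stability for a family of trace Sobolev inequalities.
arXiv:2605.28982, 2026.

\bibitem[ZZ26]{ZZ}
Y.~Zhou and W.~Zou.
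Gradient stability for the Sobolev inequality with optimal dimensional dependence.
arXiv:2611.16946, 2026.

\end{thebibliography}

\end{document}
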